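\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}\textbf{\thetheorem.}\ }
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Om}{\Omega^{\bullet}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\AH}{AH}

\title{When does the twisted de Rham spectral sequence degenerate in characteristic $p$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Barannikov--Kontsevich theorem in characteristic $p$ under the hypotheses of Deligne and Illusie. If a proper function with finitely many critical values on a smooth variety of dimension less than $p$ lifts modulo $p^2$, then its twisted de Rham and Koszul complexes have hypercohomology of the same dimension. Nothing is assumed about the singularities of the function or its behavior at infinity. We also obtain an analogue of Saito's strictness theorem for liftable fibrations over a curve with arbitrary singular fibers. Examples show that neither the lifting of the function nor a bound on the dimension can be dropped.
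\end{abstract}

\section*{Introduction}

\para
Let $X$ be a smooth variety over a field $k$, and let $f:X\to\A^1$ be a proper function with finitely many critical values. The differential forms on $X$ carry two differentials, $d+df\wedge$ and $df\wedge$, which define the \emph{twisted de Rham complex} and the \emph{Koszul complex} of $f$. Over the complex numbers, a theorem of Barannikov and Kontsevich (see~\cite{Sab}) states that these complexes have hypercohomology of the same dimension. This paper answers the following question.
\begin{quote}
\emph{Does the Barannikov--Kontsevich theorem hold in characteristic $p$ whenever $p>\dim X$ and the pair $(X,f)$ lifts modulo $p^2$?}
\end{quote}

\para
The model for the question is the case $f=0$. Then $X$ is proper, the two complexes compute de Rham and Hodge cohomology, and the answer is the degeneration theorem of Deligne and Illusie~\cite{DI}. For general $f$ the complexes are joined by the family $(\Om_X[u],u\,d+df)$. The role of the Hodge spectral sequence is played by the spectral sequence of the $u$-adic filtration on this family.

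\para
Ogus and Vologodsky~\cite{OV} extended the Deligne--Illusie decomposition to connections that are nilpotent of level less than $p-\dim X$. They used it to prove the complex Barannikov--Kontsevich theorem by reduction modulo $p$. The connection $d+df$ is nilpotent only on infinitesimal neighborhoods of the critical locus, and the order of the neighborhood that is needed depends on $f$. Their argument therefore takes $p$ large in terms of the singularities of $f$. This is harmless for the application to characteristic zero, but it leaves out very degenerate functions in any fixed characteristic. As far as we know, no bound in terms of $\dim X$ alone was available.

\para
From now on $k$ is perfect of characteristic $p$, and $n=\dim X$. Consider the condition
\[
(*)\qquad n<p,\ \text{ and the pair $(X,f)$ lifts to $W_2(k)$.}
\]
Our main theorem says that this condition suffices.

\begin{theorem}\label{thm:BK}
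Let $f:X\to\A^1$ be a proper function with finitely many critical values, and assume $(*)$. Then $H^i(X,\Om_X[u],u\,d+df)$ is a free $k[u]$-module of finite rank for every $i$. In particular
\[
\dim H^i(X,\Om_X,d+df)=\dim H^i(X,\Om_X,df).
\]
\end{theorem}

\para\label{par:GM}
We deduce this from a result about families. Let $\pi:X\to Y$ be a proper morphism to a smooth curve, smooth over a dense open subset. Working locally, assume that $Y$ is affine with an \'etale coordinate $t$, and put $f=t\circ\pi$. Up to a shift, the direct image of the $\mathcal D$-module $\cO_X$ is computed by the \emph{Gauss--Manin complex}
\[
(\Om_X[v],\ d+v\,df),
\]
in which $v$ stands, up to sign, for $\partial_t$. Its Hodge filtration consists of the subcomplexes $F_j$ spanned by the sheaves $\Omega^b_X\,v^m$ with $m\le j-n+b$.

\begin{theorem}\label{thm:strict}
Assume that $(X,f)$ satisfies $(*)$. Then the Hodge filtration is strict: the maps
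\[
H^i(X,F_j)\to H^i(X,F_{j+1})
\]
are injective for all $i$ and $j$. Moreover, $\bigoplus_j H^i(X,F_j/F_{j-1})$ has no nonzero $\cO(Y)[v]$-submodule of finite length.
\end{theorem}

\para
The theorems apply, for instance, to the special fiber of any proper function on a smooth $W(k)$-scheme of relative dimension less than $p$, provided it has finitely many critical values. The critical scheme may have any dimension and nilpotents of any order. The fibers may have components of multiplicity divisible by $p$. No compactification or resolution of singularities is required to exist.

\para
Several earlier results are close to these. Arinkin, C\u ald\u araru and Hablicsek~\cite{ACH} interpret both complexes as derived intersections of the zero section with the graph of $df$. They compare them when the critical scheme is smooth and split to first order. An argument of Kontsevich, written out in~\cite[Appendix~D]{ESY}, adapts the Deligne--Illusie method to a liftable normal crossing compactification on which $f$ has reduced poles. Zhang~\cite{Zha} extends the Ogus--Vologodsky comparison, and asks which conditions on a variety with a divisor and a function give a comparison without truncation. Theorem~\ref{thm:BK} gives such conditions at the level of dimensions of hypercohomology; we do not construct an isomorphism of complexes.

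Theorem~\ref{thm:strict} is an analogue, for the structure sheaf and a one-dimensional base, of Saito's theorem~\cite[5.3.1]{Sai} over the complex numbers. In characteristic $p$, degeneration theorems for families were proved for smooth morphisms in~\cite[\S4]{DI} and for semistable ones in~\cite{Ill}.

\para
The cohomology of the Gauss--Manin complex is infinite dimensional, so the dimension count of Deligne and Illusie is not available. We count a smaller object, namely its largest finite dimensional submodule. Let $\ell$ be its dimension. We define two nonnegative integers $\nu$ and $c$, whose vanishing implies both theorems, and we prove
\[
p(\nu+c)\ \le\ \ell\ \le\ n(\nu+c).
\]
The upper bound comes from the Hodge filtration. The lower bound comes from the lifting, which controls the complex in a small neighborhood of $v=0$ only. That neighborhood is enough because the associated graded cohomology is generated in weights at most $n$. Playing a filtration against the growth of lengths under Frobenius is an idea of Faltings~\cite{Fal}, who used it to prove local freeness of Fontaine--Laffaille modules.

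\para
Section~\ref{sec:first} proves the upper bound. Section~\ref{sec:second} proves the lower bound, deduces the theorems, and gives two examples in which part of $(*)$ fails together with the conclusion. The proofs allow logarithmic poles along a normal crossing divisor, and both theorems hold in the more general setting of~(\ref{par:setup}).

\section{The first inequality}\label{sec:first}

In this section we define $\nu$, $c$ and $\ell$, and we bound $\ell$ from above. The lifting is used only to control the smooth fibers.

\para\label{par:setup}
Let $X$ be smooth over $k$ of pure dimension $n\ge1$, and let $D$ be a simple normal crossing divisor on $X$, possibly empty. Write $\Omega^b=\Omega^b_X(\log D)$. Let $Y=\Spec A$ be a smooth connected affine curve with an \'etale coordinate $t\in A$. Let $\pi:X\to Y$ be proper, and put $f=t\circ\pi$.

We assume that $df$, as a section of $\Omega^1$, has no zeros over some dense open subset $Y^\circ\subset Y$. Over $Y^\circ$ the map $\pi$ is then smooth and $D$ has relative normal crossings. Condition $(*)$ now means that $n<p$ and that $(X,D,f)$ lifts to a smooth $W_2(k)$-scheme $\tilde X$ with a relative simple normal crossing divisor $\tilde D$ and a function $\tilde f$. We assume $(*)$ until the examples at the end of the paper.

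\para
Put $R=A^p$. The de Rham differential is $R$-linear. For an $R$-module $V$ we write $T(V)$ for its $R$-torsion submodule; for an $A$-module this is also the $A$-torsion. A finitely generated torsion $R$-module is finite dimensional over $k$. For a complex of sheaves $K$ on $X$ we write $H(K)=\bigoplus_iH^i(X,K)$. The rank of a module over a domain means its generic rank.

\para
Consider the complex
\[
\cR=(\Om[u,v],\ u\,d+v\,df),
\]
and give $\Omega^bu^iv^m$ the weight $i+m+n-b$. The differential preserves weights, and all weights are nonnegative. Since $\pi$ is proper, $N=H(\cR)$ is a finitely generated graded $R[u,v]$-module.

Setting $u=1$ identifies the part $\cR_j$ of weight $j$ with the subcomplex $F_j$ of~(\ref{par:GM}), and $u$ becomes the inclusion $F_j\subset F_{j+1}$. Thus strictness means that $u$ is injective on $N$. We also have
\begin{equation}\label{eq:charts}
M:=H(\Om[v],d+v\,df)=N[1/u]_0,\qquad H(\Om[u],u\,d+df)=N[1/v]_0,
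\end{equation}
where the subscript denotes weight zero.

\para\label{par:G}
Let $G=\cR/u\cR=(\Om[v],v\,df)$ and $E=H(G)$. There is an exact sequence of graded $R[v]$-modules
\begin{equation}\label{eq:ses}
0\to N/uN\to E\to\ker(u|N)(-1)\to0,
\end{equation}
in which $E_j$ maps onto $\ker(u|N)_{j-1}$. The complex $G_j$ is the Koszul complex $(\Om,df)$ with the terms of degree less than $n-j$ removed. Hence for $j\ge n$ the map $v:E_j\to E_{j+1}$ is bijective and $E_j=H(\Om,df)$. This last module is supported outside $Y^\circ$, so it is torsion, of finite dimension
\[
\mu=\dim H(\Om,df).
\]

\begin{lemma}\label{lem:generic}
The module $N/T(N)$ is killed by a power of $v$, and $u$ is injective on it.
\end{lemma}

\begin{proof}
This module embeds in the localization of $N$ at the generic point of $Y$, so we may replace $Y$ by any dense open subset of $Y^\circ$.

Locally on $X$ choose \'etale coordinates $x_1=f,x_2,\dots,x_n$ such that $D$ is defined by a product of some of $x_2,\dots,x_n$. Let $\iota$ and $L$ be contraction with and Lie derivative along $\partial/\partial x_1$. The anticommutator of $\iota$ with $u\,d+v\,df$ is $uL+v$. Since $L^p=0$, the operator $(uL+v)^p=v^p$ kills the cohomology sheaves of $\cR$. This proves the first claim, without using $(*)$.

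For the second claim let $\sigma_{\ge a}$ be the stupid filtration of the relative logarithmic de Rham complex $\Om_{X/Y}$. Sending a relative $a$-form $\omega$ to $(-1)^au^{j-n+a+1}df\wedge\omega$ gives maps of complexes
\[
\sigma_{\ge n-1-j}[-1]\to\cR_j ,
\]
under which the inclusions of the filtration correspond to $u$. On successive quotients these are the maps $\Omega^{n-1-j}_{X/Y}[j-n]\to G_j$. They are quasi-isomorphisms because $df$ vanishes nowhere. By induction on $j$ the maps to $\cR_j$ are quasi-isomorphisms too. So we must show that the Hodge spectral sequence of the generic fiber degenerates.

Shrink $Y$ so that the relative Hodge and de Rham cohomology sheaves are locally free. They then commute with base change, and it suffices to treat one closed fiber $X_y$. Lifting the point $t(y)$ and pulling back by $\tilde f$ lifts $X_y$ together with its divisor. As $\dim X_y<p$, degeneration follows from~\cite[Corollaire~2.4 and \S4.2]{DI}.
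\end{proof}

\para\label{par:invariants}
Write $T=T(N)$. It is a finitely generated graded $k[u,v]$-module. Let $S$ be its $k[u,v]$-torsion submodule. By the lemma $\ker(u|N)=\ker(u|T)=\ker(u|S)$, and we define
\[
c=\rk_{k[v]}\ker(u|N).
\]

Similarly $T(E)$ is a finitely generated graded $k[v]$-module of rank $\mu$. Let $J$ be its $k[v]$-torsion submodule, which is killed by a power of $v$. Let $\nu$ be the number of cyclic summands of $J$. By~(\ref{par:G}) the module $J$ lies in weights $0,\dots,n-1$. Therefore
\begin{equation}\label{eq:J}
\dim J\le n\nu,\qquad\dim T(E)/vT(E)=\mu+\nu.
\end{equation}

Finally $T(M)=T[1/u]_0$ is a finitely generated $k[v]$-module. We let $\ell$ be the dimension of its $k[v]$-torsion submodule.

\begin{lemma}\label{lem:rank}
The $k[v]$-module $T(M)$ has rank $\mu-2c$.
\end{lemma}

\begin{proof}
Its rank is the rank $\rho$ of $T$ over $k[u,v]$. Localizing at the prime ideal $(u)$ shows that $T/uT$ has rank $\rho+c$ over $k[v]$. We have $N[1/v]=T[1/v]$ by Lemma~\ref{lem:generic}. Inverting $v$ in~\eqref{eq:ses} now gives $\mu=(\rho+c)+c$.
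\end{proof}

\begin{proposition}\label{prop:upper}
We have $\ell\le n(\nu+c)$. If $\nu=c=0$, then $S=0$.
\end{proposition}

\begin{proof}
Multiplication by $u$ is injective on $T/S$ and on $N/T$. Hence the maps
\[
S/uS\to T/uT\to N/uN\to E
\]
are injective, and the $k[v]$-torsion of $S/uS$ embeds in $J$. Since $S$ is a torsion $k[u,v]$-module, $S/uS$ has the same rank over $k[v]$ as $\ker(u|S)$, namely $c$. It follows that
\[
\sum_{i=0}^{j}\dim(S/uS)_i\le\dim J+c(j+1).
\]

On the other hand, $E$ is generated over $k[v]$ in weights at most $n$. By~\eqref{eq:ses}, $\ker(u|S)$ is generated in weights at most $n-1$. The dimensions of its graded pieces do not increase from weight $n-1$ on, and they are eventually equal to $c$. So for $j\ge n$
\[
\sum_{i=0}^{j-1}\dim\ker(u|S)_i\ge c(j-n+1).
\]
The difference of the two sums is $\dim S_j$. Using~\eqref{eq:J} we obtain
\[
\dim S_j\le\dim J+cn\le n(\nu+c)\qquad(j\ge n).
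\]

The module $(T/S)[1/u]_0$ is torsion free over $k[v]$. Thus the $k[v]$-torsion of $T(M)$ is $S[1/u]_0=\varinjlim S_j$, and the bound on $\ell$ follows.

If $\nu=c=0$, then $S/uS$ has rank zero and no torsion. It vanishes, and so does $S$ by the graded Nakayama lemma.
\end{proof}

\section{The reverse inequality}\label{sec:second}

In this section we prove that $\ell\ge p(\nu+c)$. Near $v=0$ the Gauss--Manin complex descends to a complex in the variable $v^p$, and this accounts for the factor $p$. The lifting identifies a finite quotient of the descended complex with the corresponding quotient of $G$. After completing the proofs we turn to examples.

\para
We write $\Om[[v]]$ for $\Om\otimes_RR[[v]]$. Since $A$ is finite over $R$, this is a module over $A[[v]]$. The Artin--Hasse exponential $\AH(z)\in\mathbb F_p[[z]]$ satisfies
\[
d\log\AH(z)=\sum_{r\ge0}z^{p^r-1}dz .
\]
As in~\cite{OV}, we use it as a gauge transformation. Multiplication by the unit $\AH(vt)$ carries the differential $d+v\,df$ on $\Om[[v]]$ to $d-\sum_{r\ge1}v^{p^r}f^{p^r-1}df$, which involves only powers of $v^p$. Put $\xi=-v^p$ and $\theta=f^{p-1}df$, and define
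\[
C=\Big(\Om[[\xi]],\ d+\xi\theta+\sum_{r\ge2}\xi^{p^{r-1}}f^{p^r-1}df\Big).
\]
Flat base change gives
\[
M\otimes_{R[v]}R[[v]]\cong H(C)\otimes_{k[\xi]}k[v].
\]

\para\label{par:TC}
By Lemma~\ref{lem:generic}, $M/T(M)$ is killed by a power of $v$, so it is unchanged by this base change. Writing $T_C=T(H(C))$, we get
\[
T(M)\otimes_{k[v]}k[[v]]\cong T_C\otimes_{k[\xi]}k[v].
\]
Thus $H(C)/T_C$ is killed by a power of $\xi$, and $T_C$ is a finitely generated $k[[\xi]]$-module. Its rank is $\mu-2c$ by Lemma~\ref{lem:rank}. Each cyclic torsion summand of $T_C$ contributes at least $p$ to $\ell$. Therefore
\begin{equation}\label{eq:ell}
\ell\ \ge\ p\big(\dim T_C/\xi T_C-(\mu-2c)\big),
\end{equation}
and it remains to show that $T_C$ needs many generators.

\para
Let $X'$ be the ringed space $(X,\cO_X^p)$. The $p$-th power map identifies it with $X$ as a scheme, and we use a prime for objects transported by this identification. As $k$ is perfect, dimensions over $k$ are preserved.

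Let $B^b\subset Z^b\subset\Omega^b$ be the exact and the closed forms. The Cartier isomorphism $(\Omega^b)'\cong Z^b/B^b$ is multiplicative and sends $df'$ to $\theta$. It implies that $B^b$, $Z^b$ and $\Omega^b/B^b$ are locally free over $\cO_{X'}$. Put
\[
K^m=[\Omega^0\to\cdots\to\Omega^{m-1}\to B^m],
\]
so that $K^0=0$ and $K^m=\Om$ for $m>n$. Wedge product with a closed one-form sends $K^m$ into $K^{m+1}$. Hence the $R[[\xi]]$-submodule $C^+$ of $C$ generated by all the $\xi^mK^m$ is a subcomplex. It contains $\xi^{n+1}C$.

\begin{lemma}\label{lem:plus}
The $R$-module $H(C^+)$ is torsion, and the kernel of $\xi$ on it has dimension $c$.
\end{lemma}

\begin{proof}
We have
\[
C^+/\xi C^+=\bigoplus_{b=0}^n\xi^{b+1}\,[\Omega^b/B^b\to B^{b+1}],
\]
with differential $d+\xi\theta$, because the terms with $r\ge2$ send $C^+$ into $\xi C^+$. The subcomplex $\bigoplus_b\xi^{b+1}Z^b/B^b$ has acyclic quotient. By the Cartier isomorphism it is the Koszul complex of $df'$. So $H(C^+/\xi C^+)$ has dimension $\mu$.

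The module $H(C^+)$ is finitely generated over $R[[\xi]]$, hence $\xi$-adically complete. Its reduction modulo $\xi$ is finite dimensional, so it is finitely generated over $k[[\xi]]$. By~(\ref{par:TC}),
\[
H(C^+)[1/\xi]=H(C)[1/\xi]=T_C[1/\xi].
\]
Since the $\xi$-power torsion of $H(C^+)$ is finite dimensional, $H(C^+)$ is $R$-torsion. Its rank over $k[[\xi]]$ is $\mu-2c$. The long exact sequence for multiplication by $\xi$ now reads
\[
\mu=(\mu-2c)+2\dim\ker(\xi|H(C^+)).\qedhere
\]
\end{proof}

\para
We compare two complexes of $\cO_{X'}[\xi]$-modules:
\begin{align*}
\bar C&=C/C^+=\bigoplus_{m=0}^n\xi^m\,[\Omega^m/B^m\to\Omega^{m+1}\to\cdots\to\Omega^n],&&\text{with differential }d+\xi\theta,\\
\bar G&=\bigoplus_{0\le m\le b\le n}\xi^m(\Omega^b)',&&\text{with differential }\xi\,df'.
\end{align*}
The terms with $r\ge2$ vanish on $\bar C$ since $p>n$. The complex $\bar G$ is $(G/G_{>n})'$, with $v$ renamed $\xi$.

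\begin{proposition}\label{prop:cartier}
The complexes $\bar C$ and $\bar G$ are isomorphic in the derived category of $\cO_{X'}[\xi]$-modules.
\end{proposition}

\para
This is a form of the filtered Cartier transform of~\cite{OV}, and the formula below is an exponential twist in the sense of~\cite{LSZ}. A closely related decomposition for derived de Rham complexes is proved in~\cite{IllLci}. We give a direct proof, since we need exactly this truncation in the full range $n<p$.

The map is constructed on the dual complexes, where only factorials up to $n!$ occur. With the convention that $\xi$ kills $\xi^0$, set
\begin{align*}
P&=\bigoplus_{a=0}^n\xi^{-a}\,[\Omega^0\to\cdots\to\Omega^{n-a-1}\to Z^{n-a}],&&\text{with differential }d+\xi\theta,\\
Q&=\bigoplus_{a,b\ge0,\ a+b\le n}\xi^{-a}(\Omega^b)',&&\text{with differential }\xi\,df'.
\end{align*}

\begin{lemma}\label{lem:PQ}
The complexes $P$ and $Q$ are isomorphic in the derived category of $\cO_{X'}[\xi]$-modules.
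\end{lemma}

\begin{proof}
Choose a finite affine open cover $\{U_i\}$ of $X$ with liftings $\phi_i$ of Frobenius to $\tilde U_i$ such that $\phi_i^*\tilde D=p\tilde D$. By~\cite[proof of Th\'eor\`eme~2.1, and \S4.2]{DI} these give $\cO_{X'}$-linear maps $\zeta_i:(\Omega^1)'\to Z^1$ on $U_i$ and $h_{ij}:(\Omega^1)'\to\cO_X$ on $U_i\cap U_j$. Each $\zeta_i$ induces the Cartier isomorphism, and
\[
\zeta_j-\zeta_i=d\circ h_{ij},\qquad h_{ij}+h_{jl}=h_{il}.
\]
If we write $\phi_i(\tilde f)=\tilde f^p+p\delta_i$, then
\[
\zeta_i(df')=\theta+d\delta_i,\qquad h_{ij}(df')=\delta_j-\delta_i.
\]

For $I=(i_0,\dots,i_r)$ let $U_I$ be the corresponding intersection, and let $\Delta^r$ be the affine space $s_0+\cdots+s_r=1$. On $U_I\times\Delta^r$ define
\[
g_I=\sum_es_e\delta_{i_e},\qquad
\zeta_I(\omega)=\sum_es_e\,\zeta_{i_e}(\omega)+\sum_eh_{i_0i_e}(\omega)\,ds_e\quad\text{for }\omega\in(\Omega^1)'.
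\]
The identities above and the relation $\sum ds_e=0$ show that $\zeta_I(\omega)$ is closed, that $g_I$ and $\zeta_I$ are compatible with restriction to faces, and that
\[
\zeta_I(df')=\theta+dg_I.
\]
Extend $\zeta_I$ multiplicatively to all forms. For $\omega\in(\Omega^b)'$ and $a+b\le n$, put
\[
\Phi_I(\xi^{-a}\omega)=\sum_{m=0}^a\xi^{m-a}\,\frac{g_I^m}{m!}\,\zeta_I(\omega).
\]
This map commutes with $\xi$, and
\[
(d+\xi\theta)\,\Phi_I(\xi^{-a}\omega)=\sum_{m=0}^{a-1}\xi^{m-a+1}\,\frac{g_I^m}{m!}\,(dg_I+\theta)\wedge\zeta_I(\omega)=\Phi_I(\xi^{1-a}\,df'\wedge\omega).
\]

We now integrate over the simplices, as in~\cite{Dup}. Give each $s_e$ and each $ds_e$ degree one. Then $\Phi_I(\xi^{-a}\omega)$ has degree at most $a+b\le n$. The integral
\[
\int_{\Delta^r}s_1^{\alpha_1}\cdots s_r^{\alpha_r}\,ds_1\cdots ds_r=\frac{\alpha_1!\cdots\alpha_r!}{(\alpha_1+\cdots+\alpha_r+r)!}
\]
lies in $\mathbb Z_{(p)}$ when the integrand has degree at most $n<p$. So for such forms both integration and Stokes' formula make sense in characteristic $p$. With the usual signs, $\Phi=(\int_{\Delta^r}\Phi_I)_I$ is therefore a map of complexes from $Q$ to the \v Cech resolution of $(\bigoplus_a\xi^{-a}\Om,\ d+\xi\theta)$.

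It takes values in the \v Cech resolution of $P$. Indeed, the coefficient of $\xi^{m-a}$ in the $I$-component of $\Phi(\xi^{-a}\omega)$ is a form of degree $b-r\le n-a+m$. Equality forces $r=m=0$, and then the form is $\zeta_{i_0}(\omega)$, which is closed.

Finally filter both sides by $a$, and restrict to some $U_i$. There the projection of a \v Cech resolution to its $i$-th component is a quasi-isomorphism. After this projection, $\Phi$ acts on the $a$-th graded piece by
\[
\zeta_i:\bigoplus_{b\le n-a}(\Omega^b)'[-b]\to[\Omega^0\to\cdots\to Z^{n-a}],
\]
which induces the Cartier isomorphism on cohomology sheaves. Hence $\Phi$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cartier}]
Form $P$ and $Q$ for the function $-f$, so that their differentials are $d-\xi\theta$ and $-\xi\,df'$. Let $P_D$ be defined like $P$, starting from the complex $\Om(-D)$, and let $Q_D=Q\otimes\cO_{X'}(-D')$.

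The inclusion $\Om(-pD)\subset\Om(-D)$ is a quasi-isomorphism. To see this, lower the multiplicities one component at a time. If that component is $x=0$, contraction with $x\,\partial/\partial x$ is a null-homotopy, on the successive quotient, for multiplication by an integer between $1$ and $p-1$. Filtering by $a$, we see that $P\otimes\cO_{X'}(-D')\to P_D$ is a quasi-isomorphism. By Lemma~\ref{lem:PQ}, $P_D\cong Q_D$.

Wedge product followed by the Cartier trace $\omega_X\to\omega_{X'}$ gives perfect $\cO_{X'}$-bilinear pairings
\[
\Omega^b\times\Omega^{n-b}(-D)\to\omega_{X'}.
\]
The trace kills exact forms, so the annihilator of $B^b$ is the sheaf of closed forms in $\Omega^{n-b}(-D)$. Pair $\xi^m$ with $\xi^{-m}$, and with no other power. For $\alpha$ of form degree $b$ we have
\[
\langle(d+\xi\theta)\alpha,\beta\rangle+(-1)^b\langle\alpha,(d-\xi\theta)\beta\rangle=0.
\]
We obtain a perfect pairing of complexes $\bar C\times P_D\to\omega_{X'}[-n]$, for which $\xi$ is self-adjoint. Wedge product on $X'$ gives in the same way a perfect pairing $\bar G\times Q_D\to\omega_{X'}[-n]$. All four complexes are bounded and locally free over $\cO_{X'}$. Applying $R\mathcal Hom_{\cO_{X'}}(-,\omega_{X'})[-n]$ to $P_D\cong Q_D$ yields $\bar C\cong\bar G$.
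\end{proof}

\begin{proposition}\label{prop:lower}
We have $\ell\ge p(\nu+c)$.
\end{proposition}

\begin{proof}
Let $V=T(H(\bar C))$. By Proposition~\ref{prop:cartier},
\[
V\cong\big(T(E)/E_{>n}\big)',
\]
with $\xi$ acting as $v$. In particular $V$ is finite dimensional. Since $E_{>n}\subset vT(E)$, formula~\eqref{eq:J} gives
\[
\dim\ker(\xi|V)=\dim V/\xi V=\mu+\nu.
\]

Consider the exact sequence
\[
H(C^+)\to H(C)\to H(\bar C)\xrightarrow{\ \beta\ }H(C^+),
\]
and put $V_0=V\cap\ker\beta$. The map $\beta$ sends $\ker(\xi|V)$ into $\ker(\xi|H(C^+))$, which has dimension $c$ by Lemma~\ref{lem:plus}. Hence
\[
\dim V_0/\xi V_0=\dim\ker(\xi|V_0)\ge\mu+\nu-c.
\]
By the same lemma $H(C^+)$ is $R$-torsion. So any preimage in $H(C)$ of an element of $V_0$ is $R$-torsion, and $T_C$ maps onto $V_0$. Therefore $\dim T_C/\xi T_C\ge\mu+\nu-c$. Substituting this in~\eqref{eq:ell} proves the claim.
\end{proof}

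\begin{proof}[Proof of Theorems~\ref{thm:BK} and~\ref{thm:strict}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give $p(\nu+c)\le n(\nu+c)$. Since $n<p$, we conclude that $\nu=c=0$. Thus $J=0$ and $S=0$.

Now $\ker(u|N)=\ker(u|S)=0$, which is the strictness of the Hodge filtration. Every $A[v]$-submodule of $E$ of finite length is contained in $J$, so it vanishes. This proves Theorem~\ref{thm:strict}.

By~\eqref{eq:charts} and Lemma~\ref{lem:generic},
\[
H(\Om[u],u\,d+df)=T[1/v]_0.
\]
As $S=0$, this is a finitely generated torsion free $k[u]$-module, hence a free one. Its reduction modulo $u-\lambda$ is then $H(\Om,\lambda\,d+df)$ for every $\lambda\in k$. Taking $\lambda=0$ and $\lambda=1$ proves Theorem~\ref{thm:BK}.
\end{proof}

\para\textbf{An example in which only $X$ lifts.}
Let $k$ be algebraically closed, let $p\ge3$, and let $\Gamma$ be a supersingular elliptic curve. Choose a cocycle $(c_{ij})$ representing a nonzero class in $H^1(\Gamma,\cO_\Gamma)$. Frobenius kills this class, so $c_{ij}^p=t_j-t_i$ for some functions $t_i$. The forms $-dt_i$ glue to a one-form $\omega$ on $\Gamma$. It is nonzero, for otherwise the $t_i$ would be $p$-th powers and $(c_{ij})$ would be a coboundary. Hence $\omega$ vanishes nowhere.

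Let $\Sigma\to\Gamma$ be the $\mathbb P^1$-bundle with fiber coordinates $z_j=z_i+c_{ij}$, and let $\sigma$ be its section at infinity. The surface $\Sigma$ lifts to $W_2(k)$, because $\Gamma$ and the class of $(c_{ij})$ do. The functions $z_i^p-t_i$ glue to a morphism $y:\Sigma\to\mathbb P^1$ with polar divisor $p\sigma$, and $dy=\omega$. Put
\[
X=\Sigma\setminus\{y=0\},\qquad f=1/y.
\]
Then $X$ is a liftable surface and $f:X\to\A^1$ is proper. We have $df=-f^2\omega$, so $0$ is the only critical value.

The cohomology sheaves of the Koszul complex are
\[
\mathcal H^0=0,\qquad\mathcal H^1=(\cO_X/f^2)\,\omega,\qquad\mathcal H^2=\Omega^2_X/f^2\Omega^2_X.
\]
Near $\sigma$ put $x_i=1/z_i$. Then $(f^2)=(x_i^{2p})$ and $x_j\equiv x_i\bmod x_i^2$. So the forms $x_i^{2p-1}\omega$ glue to an element of $H^0(X,\mathcal H^1)=H^1(X,\Om_X,df)$. The first differential of the $u$-adic spectral sequence is induced by $d$. It sends this element to a class whose image in $H^0(X,\mathcal H^2)$ is
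\[
-x_i^{2p-2}\,dx_i\wedge\omega\ne0.
\]
Thus $H^2(X,\Om_X[u],u\,d+df)$ has $u$-torsion. These cohomology modules are still finitely generated over $k[u]$, since the first part of Lemma~\ref{lem:generic} does not use $(*)$. Hence for all but finitely many $\lambda\in k^\times$,
\[
\dim H^1(X,\Om_X,d+\lambda\,df)<\dim H^1(X,\Om_X,\lambda\,df).
\]
So the lifting of the function cannot be omitted, even for surfaces.

\para\textbf{An example of large dimension.}
Petrov~\cite[Theorem~1.1]{Pet} constructs a smooth projective variety $X_0$ of dimension $p+1$ that lifts to $W(k)$ and satisfies
\[
\dim H^p_{\mathrm{dR}}(X_0)<\sum_{i+j=p}\dim H^j(X_0,\Omega^i_{X_0}).
\]
Choose $m\in\{2,3\}$ prime to $p$, and let $f=s^m$ on $X=X_0\times\Spec k[s]$. This function is proper and liftable, and it has one critical value. On $\Spec k[s]$ both complexes of $s^m$ have cohomology only in degree one, of dimension $m-1$. By the K\"unneth formula, their cohomology groups on $X$ in degree $p+1$ have $m-1$ times the two dimensions above. So Theorem~\ref{thm:BK} fails in dimension $p+2$.

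\para
We end with the limits of the argument. It does not decide the dimensions $p$ and $p+1$. It uses properness of $f$, and not just of its critical locus, to make $T$ finitely generated. It also uses that the base is a curve, both to know that $E$ is generated in weights at most $n$ and to count lengths over $k[v]$. Saito's theorem has no restriction on the base, which suggests the following question.

\begin{question}
Let $\pi:X\to Y$ be a proper morphism of smooth varieties, smooth over a dense open subset of $Y$. Suppose that $\pi$ lifts to $W_2(k)$ and that $\dim X<p$. Is the Hodge filtration on the direct image of the $\mathcal D$-module $\cO_X$ strict?
\end{question}

\end{document}
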